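\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sabs}{\sigma_{\rm abs}}
\newcommand{\sgeo}{\sigma_{\rm geo}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sech}{sech}

\title{Absorption of massless scalar waves determines a black hole with scalar hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study massless scalar absorption by static, spherical, asymptotically flat black holes with normal or phantom scalar hair and any analytic potential. We prove that the high-frequency expansion of the total absorption cross section determines the exterior metric, the sign of the kinetic term, and the potential on the range of the field. No genericity assumption is needed, and no fixed order of the expansion suffices for the whole class. After photon-sphere scaling, all these spectra agree up to terms of order $\omega^{-2}$. We compute this term and show that it measures the scalar kinetic energy at the photon sphere. For the Bakopoulos--Nakas black holes, we obtain it in closed form for every charge. A charged Reissner--Nordstr\"om black hole with the same capture cross section differs from each of these hairy black holes already at order $\omega^{-1}$.
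\end{abstract}

\section{Introduction}

The total absorption cross section is one of the simplest wave observables of a black hole, because it involves neither phases nor a resolution into multipoles. For a minimally coupled massless scalar, it tends to the horizon area at low frequency~\cite{DGM,Higuchi} and oscillates about the capture cross section at high frequency~\cite{Sanchez}. The orbital frequency and Lyapunov exponent of the photon sphere set the period and amplitude of these oscillations~\cite{DEF}. The next correction was derived from the first Regge pole for metrics with $g_{tt}g_{rr}=-1$~\cite{DFR}, and the harmonics of the leading term were recently summed into a theta function~\cite{GKR}.

Less is known about the inverse problem. V\"olkel, Konoplya and Kokkotas~\cite{VKK} fitted transmission probabilities to a total emission spectrum and recovered the widths of the potential barriers, which do not fix the barriers themselves. This degeneracy is discussed in the review~\cite{KZ}. Uniqueness theorems such as that of Daud\'e and Nicoleau~\cite{DN} start instead from the scattering coefficients of individual partial waves.

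Black holes with scalar hair form a natural class for this problem, since their metrics contain one free function. Zhang, Myung, Wang, Zhang, Zhang and Zou~\cite{Zhang} computed the absorption spectra of the normal and phantom Bakopoulos--Nakas (BN) black holes~\cite{BN1,BN2} numerically, for five charges on each branch. They found that the two branches respond oppositely to the charge, and that photon-sphere scaling brings the spectra close together without making them coincide. They also found that a Reissner--Nordstr\"om (RN) black hole with the same capture scale does not reproduce the normal BN spectrum. One may then ask how accurate the scaling is, and how much information remains in the residual differences.

In this work, we answer both questions for every analytic potential and both signs of the kinetic term. Theorem~\ref{th:scaling} shows that the scaling holds up to $O(\omega^{-2})$ and gives the first hair-dependent term. Our main result, Theorem~\ref{th:unique}, shows that the residuals determine the black hole completely. Thus the total absorption cross sections of two different such black holes always separate at some finite order in $1/\omega$.

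The strategy comes from inverse spectral theory, where the contribution of a closed orbit to a trace formula determines a quantum Birkhoff normal form~\cite{Guillemin,Zelditch,ISZ}. Colin de Verdi\`ere and Guillemin~\cite{CdVG} showed that this normal form determines the Taylor series of a one-dimensional potential, up to reflection, if its cubic term is nonzero. Their theorem does not apply here. The radial equation contains a second potential, which enters at the same order as the quantum correction that they use and could cancel it. The main new step is to show from the Einstein equations that this cancellation never occurs, even when the cubic term vanishes.

The paper has the following plan. Section~\ref{sec:geometry} describes the geometry and its null geodesics. In Section~\ref{sec:partial}, we prove the high-frequency expansion of the partial-wave sum. Section~\ref{sec:results} contains the two theorems and their application to BN and RN black holes, and Section~\ref{sec:conclusion} concludes.

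\section{Geometry and classical analysis}
\label{sec:geometry}

\subsection{Einstein--scalar black holes and null geodesics}

We set $G=c=\hbar=1$ and consider the action
\begin{equation}
 S=\frac1{16\pi}\int \dd^4x\sqrt{-g}\Big[R-\frac{\varepsilon}{2}(\partial\Phi)^2-V(\Phi)\Big],
\end{equation}
with $\varepsilon=+1$ for a normal field and $\varepsilon=-1$ for a phantom field. A static spherical metric can be written as
\begin{equation}
 -F(x)\,\dd t^2+\frac{\dd x^2}{F(x)}+r(x)^2\,g_{S^2},\qquad U\equiv\frac{F}{r^2}.
\end{equation}
The Einstein equations take the standard form~\cite{BS,BF}
\begin{equation}
 (r^4U_x)_x=-2,\qquad
 r_{xx}=-\frac{\varepsilon}{4}\,r\,\Phi_x^2,\qquad
 V=\frac{2}{r^2}\big[1-(Frr_x)_x\big].
 \label{eq:einstein}
\end{equation}
We call a solution \emph{admissible} if it has the following properties.
\begin{itemize}
\item $F$ and $r>0$ are smooth on $[x_h,\infty)$, with $F(x_h)=0$ and $F>0$ for $x>x_h$.
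\item $\partial_x^j(F-1)$ and $\partial_x^j(r/x-1)$ are $O(x^{-1-j})$ at infinity for all $j\ge0$.
\item $F$, $r$ and $\Phi$ are real analytic for $x>x_h$.
\end{itemize}
The last property is automatic if $V$ is analytic on the range of $\Phi$, because the exterior field equations are then a regular analytic system of ordinary differential equations. We do not require $r(x)$ to be monotone. Two metrics are regarded as equal if $F$ and $r$ agree after a shift of $x$.

The first equation in~\eqref{eq:einstein} integrates to
\begin{equation}
 r^4U_x=-2(x-x_c).
 \label{eq:first}
\end{equation}
Since $U$ is positive and vanishes at both ends of the exterior, we have $x_c>x_h$. Hence there is exactly one photon sphere, located at $x_c$, and the horizon is nondegenerate. If $r=x+O(1/x)$, then $x_c=3M$, where $M$ is the ADM mass. The critical impact parameter and capture cross section are
\begin{equation}
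 b=U(x_c)^{-1/2},\qquad \sgeo=\pi b^2 .
\end{equation}
The ratio $\beta$ of the Lyapunov exponent to the orbital frequency~\cite{Cardoso} obeys
\begin{equation}
 \beta^2=-\tfrac12\,r^4U_{xx}\big|_{x_c}.
 \label{eq:beta}
\end{equation}
Equation~\eqref{eq:first} therefore gives $\beta=1$ for every admissible solution. This was noted for the BN family in Ref.~\cite{Zhang}; see Ref.~\cite{GM} for the relation between the Lyapunov exponent and the matter content.

Two further dimensionless numbers at the photon sphere will be needed:
\begin{equation}
 \mu=Fr_x^2\big|_{x_c},\qquad
 \nu=-Frr_{xx}\big|_{x_c}=\frac{\varepsilon}{4}\,r^2(\partial\Phi)^2\big|_{x_c}.
 \label{eq:munu}
\end{equation}
Here $\mu$ is the value of $g^{rr}$, and $\nu$ is the signed kinetic term. The Schwarzschild values are $\mu=1/3$ and $\nu=0$.

\subsection{The two BN branches}

The BN black holes~\cite{BN1,BN2} have $r_x=(1+q^2/r^2)^{\xi/2}$, where $q\ge0$ is the scalar charge. The normal branch has $\xi=5$ and $q/M<18/17$, while the phantom branch has $\xi=-2$ and arbitrary $q$~\cite{Zhang}. With $\rho=\sqrt{r^2+q^2}$, the metrics of Ref.~\cite{Zhang} become
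\begin{equation}
 \begin{aligned}
 \xi=5:&\quad x=\rho+\frac{2q^2}{\rho}-\frac{q^4}{3\rho^3},&
 U&=\frac1{\rho^2}-\frac{2M}{\rho^3}+\frac{q^2}{\rho^4}-\frac{q^4}{9\rho^6},\\
 \xi=-2:&\quad x=r-\frac{q^2}{r},&
 U&=\frac1{r^2}-\frac{2M}{r^3}-\frac{6Mq^2}{5r^5}-\frac{q^4}{3r^6}.
 \end{aligned}
\end{equation}
Both are admissible with $x_c=3M$. On the normal branch, we put $z=q^2/\rho^2$ at the photon sphere. The condition $x=3M$ then gives
\begin{equation}
 \begin{gathered}
 \frac qM=\frac{9\sqrt z}{3+6z-z^2},\qquad
 \frac{b^2}{M^2}=\frac{729}{(3+6z-z^2)^2(3-3z+z^2)},\\
 \mu=\frac{3-3z+z^2}{9(1-z)^4},\qquad \nu=5z\mu .
 \end{gathered}
 \label{eq:normal}
\end{equation}
The charge increases with $z\in[0,1)$, and $q/M<18/17$ implies $z<1/3$. On the phantom branch, we put $z=q^2/r^2\in[0,1)$ at the photon sphere and find
\begin{equation}
 \begin{gathered}
 \frac qM=\frac{3\sqrt z}{1-z},\qquad
 \frac{b^2}{M^2}=\frac{135}{(1-z)^2(5+4z+z^2)},\\
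 \mu=\frac{5+4z+z^2}{15(1+z)^2},\qquad \nu=-\frac{2z\mu}{1+z}.
 \end{gathered}
 \label{eq:phantom}
\end{equation}
The $z$-derivatives of the two denominators of $b^2/M^2$ are
\begin{equation*}
 3(3+6z-z^2)(1-z)^2(9-2z)>0,\qquad -2(1-z^2)(3+2z)<0 .
\end{equation*}
At fixed mass, $\sgeo$ thus decreases strictly along the whole normal branch and increases strictly along the whole phantom branch.

\section{Partial-wave approach}
\label{sec:partial}

\subsection{Massless scalar propagation}

The probe is an independent massless field obeying $\Box\Psi=0$. We write $\Psi=r^{-1}v\,Y_{\ell m}e^{-i\omega t}$ and introduce
\begin{equation}
 \tau=\frac1b\int_{x_c}^x\frac{\dd x}{F},\qquad u=b^2U,\qquad
 \Omega=\omega b,\qquad L=\ell+\tfrac12 .
\end{equation}
With a prime denoting $\dd/\dd\tau$, the radial equation reads
\begin{equation}
 v''+\cQ v=0,\qquad \cQ=\Omega^2-L^2u-W_1,\qquad
 W_1=W-\frac u4,\qquad W=\frac{r''}{r}.
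 \label{eq:radial}
\end{equation}
If $\Gamma_\ell$ is its transmission probability, the total cross section is given by
\begin{equation}
 \frac{\sabs}{\sgeo}=\frac1{\Omega^2}\sum_{\ell=0}^\infty 2L\,\Gamma_\ell .
 \label{eq:sum}
\end{equation}

In this section we use only three properties of the potentials.
\begin{itemize}
\item[(a)] $u$ and $W$ are real analytic on $\mathbb R$. They and all their derivatives are integrable and tend to zero at $\pm\infty$.
\item[(b)] $u(0)=1$, $u''(0)=-2\beta^2<0$, and $\tau u'(\tau)<0$ for $\tau\neq0$.
\item[(c)] $|W'|\le C|u'|$ for $|\tau|\ge1$.
\end{itemize}
These hold for every admissible solution. Near the horizon, $u$, $W$ and their $\tau$-derivatives equal $F$ times smooth functions of $x$, and $u_x(x_h)>0$. At infinity, $u=O(x^{-2})$, $W=O(x^{-3})$ and $W_x=O(x^{-4})$, whereas $u_x\simeq-2b^2x^{-3}$. They also hold for RN black holes with $|Q|\le M$; in the extremal case one uses $u\propto(r-M)^2$ and $W\propto(r-M)^3$ near the horizon. We therefore keep $\beta$ general. Below, $C$ and $c$ denote positive constants independent of $L$ and $\Omega$.

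\subsection{Boundary conditions and transmission probabilities}
\label{sec:trans}

Near the top of a barrier, $\Gamma_\ell$ is given by Kemble's formula and its higher-order versions~\cite{Kemble,IW,Ramond}. Because we must sum over all $\ell$ with errors of arbitrarily high order, we derive the required uniform estimates here.

Let $v_\pm$ be the solutions that behave as $e^{i\Omega\tau}$ for $\tau\to\pm\infty$, so that $\bar v_-$ is ingoing at the horizon. Their fluxes $J_\pm=\Imag(\bar v_\pm v_\pm')$ are positive, and $Z_\pm=v_\pm'/v_\pm$ lie in the upper half-plane. Writing ${\rm Wr}$ for the Wronskian, flux conservation gives
\begin{equation}
 \frac1{\Gamma_\ell}=1+\frac{|{\rm Wr}(v_+,v_-)|^2}{4J_+J_-}
 =1+\frac{|Z_+-Z_-|^2}{4\Imag Z_+\Imag Z_-}
 =\cosh^2\frac{d(Z_+,Z_-)}{2},
 \label{eq:hyp}
\end{equation}
where $d$ is the distance in the hyperbolic metric $|\dd Z|/\Imag Z$. The Riccati equation $Z'+Z^2+\cQ=0$ acts by real M\"obius maps, which preserve $d$. We may therefore compare two solutions at any convenient point. Replacing $Z_\pm$ by other solutions within distance $h$ changes $\Gamma_\ell$ by $O(h)$.

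Fix an integer $N\ge1$, and put $h_N=\Omega^{-2N-1}$ and $k^2=1-L^2u/\Omega^2$. We solve $p^2=\cQ+p^{1/2}(p^{-1/2})''$ in powers of $1/\Omega$ and truncate the result:
\begin{equation}
 p=\Omega k+\sum_{j=1}^N\Omega^{1-2j}p_j,\qquad
 p_1=-\frac{W_1}{2k}+\frac12k^{-1/2}(k^{-1/2})''.
 \label{eq:wkb}
\end{equation}
Each term of $p_j$ is an odd negative power of $k$ times a nonempty product of $W_1$ and derivatives of $W_1$ and $k^2$. The functions $p^{-1/2}\exp(\pm i\int p\,\dd\tau)$ solve Eq.~\eqref{eq:radial} with $\cQ$ replaced by $\cQ+e_N$. Suppose that $L\le2\Omega$ and $k^2\ge c$ on a real half-line. By (a), $\int|e_N/p|\,\dd\tau=O(h_N)$ on this half-line. The function $Z_N=i|p|-p'/(2p)$ satisfies the Riccati equation with error $-e_N$, so its distance to an exact solution changes at a rate of at most $|e_N/p|$. Since $Z_N\to i\Omega$ at infinity, we obtain
\begin{equation}
 d(Z_\pm,Z_N)=O(h_N)
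 \label{eq:halfline}
\end{equation}
on a half-line extending to $\pm\infty$, respectively. We now treat three ranges of $L$, with $\Omega$ large and $\delta>0$ a small constant fixed in the first range.

\paragraph{Near the top: $|L-\Omega|\le\delta\Omega$.}
Define analytic local coordinates $s$ and $\zeta$, real and increasing for real $\tau$, by
\begin{equation}
 u=1-s^2,\qquad \tfrac12\zeta^2=\int_0^\tau s\,\dd\tau .
\end{equation}
Let $\mathcal C$ be the positively oriented boundary of the square $|\Real\zeta|,|\Imag\zeta|\le R$. We choose $R$ so small that $s$ and $\zeta$ are holomorphic coordinates, and $u$ and $W$ are holomorphic, near the closed square. The contour meets the real axis at $\tau_L<0<\tau_R$. For small $\delta$, the function
\begin{equation}
 \Omega k=Ls\,(1-E/s^2)^{1/2},\qquad E=1-\frac{\Omega^2}{L^2},
\end{equation}
is single valued on $\mathcal C$, positive at $\tau_R$ and negative at $\tau_L$. Also, $k^2\ge c$ on the real axis outside the square. On $\mathcal C$ we have $p\,\dd\tau=\Omega[1+O(\delta)+O(\Omega^{-2})]\,\zeta\,\dd\zeta$. Along each side, $\Imag(\zeta^2/2)$ is linear with slope $\pm R$. Hence $\Imag\int p\,\dd\tau$ is strictly monotone along each side.

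Let $\psi_\pm$ be the exact solutions that have the same Cauchy data as
\begin{equation}
 p^{-1/2}\exp\Big(i\int_{\tau_R}^\tau p\,\dd\tau\Big),\qquad
 (-p)^{-1/2}\exp\Big(-i\int_{\tau_L}^\tau p\,\dd\tau\Big)
 \label{eq:corner}
\end{equation}
at the corners $\zeta=R(1+i)$ and $\zeta=R(-1+i)$, respectively. Each exponential grows in modulus along both sides that leave its corner. On such paths, the Liouville--Green theorem~\cite[Ch.~6, \S11]{Olver} states that the exact solution and its derivative agree with the approximation up to a relative error $O(\int|e_N/p||\dd\tau|)=O(h_N)$.

Evaluating at $\tau_R$ and $\tau_L$, we see that $\psi_\pm$ have fluxes $1+O(h_N)$. By Eq.~\eqref{eq:halfline}, their logarithmic derivatives are within distance $O(h_N)$ of $Z_\pm$. Both approximations in~\eqref{eq:corner} are valid at $\zeta=iR$, where they give
\begin{equation}
 |{\rm Wr}(\psi_+,\psi_-)|=2\exp\Big(-\Imag\int_{\mathcal C_+}p\,\dd\tau\Big)\,[1+O(h_N)] .
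\end{equation}
Here $\mathcal C_+$ is the upper half of $\mathcal C$. Since $p$ is real on the real axis, $\oint_{\mathcal C}p\,\dd\tau=2i\Imag\int_{\mathcal C_+}p\,\dd\tau$. Equation~\eqref{eq:hyp} now yields
\begin{equation}
 \Gamma_\ell=f(a)+O(h_N),\qquad f(a)=\frac1{1+e^{2\pi a}},\qquad
 a=-\frac1{2\pi i}\oint_{\mathcal C}p\,\dd\tau .
 \label{eq:kemble}
\end{equation}

\paragraph{Above the barrier: $L\le(1-\delta)\Omega$.}
In this range $k^2\ge c$ on the whole line. Equations~\eqref{eq:hyp} and~\eqref{eq:halfline} give $\Gamma_\ell=1-O(h_N)$.

\paragraph{Below the barrier: $L\ge(1+\delta)\Omega$.}
There is a fixed $\tau_0>0$ such that $-\cQ\ge c^2L^2$ on $[-\tau_0,\tau_0]$. By (b) and (c), $\tau\cQ'>0$ for $|\tau|\ge\tau_0$ when $L$ is large. Thus there are exactly two turning points $\tau_\pm$, with $\pm\tau_\pm>\tau_0$.

Let $v$ be the solution that is ingoing at the horizon and has unit incident amplitude. The quantity $\mathcal E=|v'|^2+\cQ|v|^2$ obeys $\mathcal E'=\cQ'|v|^2$, and its limits at $\pm\infty$ are at most $4\Omega^2$. Hence $|v'(\tau_\pm)|\le2\Omega$. Let $\chi$ be the real or imaginary part of $v$. After changing the signs of $\chi$ and $\tau$ if necessary, we may assume $\chi(0),\chi'(0)\ge0$. Then $\chi'$ is nondecreasing up to the turning point, and comparison with $\chi''=c^2L^2\chi$ gives
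\begin{equation}
 2\Omega\ge\chi'(\tau_0)\ge cL\chi(0)\sinh(cL\tau_0)+\chi'(0)\cosh(cL\tau_0).
\end{equation}
Since $\Omega\Gamma_\ell=|\Imag(\bar vv')|$ at $\tau=0$, it follows that $\Gamma_\ell\le C\Omega e^{-2c\tau_0L}$.

\subsection{Absorption cross section}

The terms of Eq.~\eqref{eq:wkb} are unchanged if we use $L$ as the large parameter. Therefore
\begin{equation}
 a=\sum_{j=0}^N L^{1-2j}a_j(E),\qquad
 a_0(E)=-\frac1{2\pi i}\oint_{\mathcal C}(s^2-E)^{1/2}\,\dd\tau ,
 \label{eq:aj}
\end{equation}
where each $a_j$ is holomorphic near $E=0$. Its Taylor coefficients are residues at $\tau=0$, and each involves only finitely many Taylor coefficients of $u$ and $W$. In particular, $a_0(E)=E/(2\beta)+O(E^2)$. We put
\begin{equation*}
 y=L-\Omega,\qquad
 \varphi_j(\eta)=(1+\eta)^{1-2j}a_j\big(1-(1+\eta)^{-2}\big)=\sum_{m\ge0}\varphi_{j,m}\eta^m .
\end{equation*}
Then $a=\sum_j\Omega^{1-2j}\varphi_j(y/\Omega)$. Collecting powers of $\Omega$ gives
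\begin{equation}
 a\sim\frac y\beta+\sum_{n\ge1}\frac{A_n(y)}{\Omega^n},\qquad
 A_n(y)=\sum_{0\le 2j\le n+1}\varphi_{j,n+1-2j}\,y^{n+1-2j}.
 \label{eq:An}
\end{equation}
The polynomials $A_n$ encode the normal form at the photon sphere. Knowing all of them is equivalent to knowing the Taylor series of all the $a_j$. We also define
\begin{equation}
 w(y)=-\frac{\dd f}{\dd y}=\frac\pi2\sech^2\pi y,\qquad
 \langle H\rangle(\Omega)=\sum_{\ell\in\mathbb Z}H\big(\ell+\tfrac12-\Omega\big).
\end{equation}

\begin{proposition}\label{pr:exp}
Assume {\rm(a)--(c)}. There are real analytic functions $S_n$ of period one such that, for every $K$,
\begin{equation}
 \frac{\sabs}{\sgeo}=1+\sum_{n=1}^K\frac{S_n(\Omega)}{\Omega^n}+O(\Omega^{-K-1}).
\end{equation}
The first one is
\begin{equation}
 S_1=2\beta\sum_{m\ge1}(-1)^m\frac{\sin2\pi m\Omega}{\sinh\pi m\beta}.
 \label{eq:S1}
\end{equation}
For $n\ge1$, $S_{n+1}$ equals $-2\langle A_n(y)\,w(y/\beta)\rangle$ plus a function that depends only on $\beta$ and $A_1,\dots,A_{n-1}$.
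\end{proposition}

\begin{proof}
Take $N=K+1$. For $|y|\le\Omega^{1/3}$, we have $a-y/\beta=O((1+y^2)/\Omega)$. All derivatives of $f$ decay exponentially, so Taylor's formula gives
\begin{equation*}
 f(a)=f(y/\beta)+\sum_{n=1}^K\frac{f_n(y)}{\Omega^n}+O\big(\Omega^{-K-1}e^{-c|y|}\big).
\end{equation*}
Here $f_n$ is $-A_n(y)\,w(y/\beta)$ plus products of $A_1,\dots,A_{n-1}$ with higher derivatives of $f$ at $y/\beta$. For $\Omega^{1/3}<|y|\le\delta\Omega$, the number $a$ has the sign of $y$ and $|a|\ge c|y|$, provided $\delta$ is small. In this range, $f(a)-f(y/\beta)$ is smaller than any power of $1/\Omega$. The $O(h_N)$ errors of Section~\ref{sec:trans} contribute $O(\Omega^2h_N)$ to $\sum2L\Gamma_\ell$, and the modes with $L\ge(1+\delta)\Omega$ contribute an exponentially small amount. Thus
\begin{equation}
 \sum_{\ell\ge0}2L\Gamma_\ell=\sum_{\ell\ge0}2Lf(y/\beta)
 +2\sum_{n=1}^K\frac{\Omega\langle f_n\rangle+\langle yf_n\rangle}{\Omega^n}+O(\Omega^{-K}).
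 \label{eq:split}
\end{equation}
The brackets are periodic and analytic, since $f_n$ is holomorphic and exponentially decaying in a strip.

For the first sum, we use $f(y/\beta)=\int_{y/\beta}^\infty w(t)\,\dd t$ and the identity $\sum_{0<L<X}2L=(X-\psi(X))^2$, valid for almost all $X>0$. Here $\psi(X)$ is $X$ minus its nearest integer. With $X=\Omega+\beta t$, the first sum equals, up to an exponentially small error,
\begin{equation}
 \Omega^2-2\Omega\int w\,\psi(X)\,\dd t
 +\int w\,\big[\beta^2t^2-2\beta t\,\psi(X)+\psi(X)^2\big]\dd t .
 \label{eq:fermi}
\end{equation}
These integrals are evaluated by means of
\begin{equation*}
 \begin{gathered}
 \psi=-\sum_{m\ge1}\frac{(-1)^m\sin2\pi mX}{\pi m},\qquad
 \psi^2=\frac1{12}+\sum_{m\ge1}\frac{(-1)^m\cos2\pi mX}{\pi^2m^2},\\
 \int w(t)\,e^{i\kappa t}\,\dd t=\frac{\kappa/2}{\sinh(\kappa/2)} .
 \end{gathered}
\end{equation*}
Their Fourier coefficients in $\Omega$ decay exponentially, and the second term of~\eqref{eq:fermi} equals $\Omega S_1$. Division by $\Omega^2$ completes the proof.
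\end{proof}

Equation~\eqref{eq:S1} agrees with Ref.~\cite{GKR}, and the leading part of its first harmonic is the sinc formula of Ref.~\cite{DEF}. For $\beta=1$, the last integral in~\eqref{eq:fermi} is
\begin{equation}
 S_2^{(0)}=\frac16+\sum_{m\ge1}(-1)^m\frac{\cosh\pi m}{\sinh^2\pi m}\cos2\pi m\Omega .
\end{equation}

The next lemma shows that the sum over multipoles loses none of the normal form.

\begin{lemma}\label{le:poles}
If $P$ is a nonzero polynomial, then $\langle Pw\rangle$ does not vanish identically.
\end{lemma}

\begin{proof}
The series $\langle Pw\rangle$ continues to a meromorphic function of $\Omega$. At $\Omega=\frac12-i(m+\frac12)$ with $m\in\mathbb Z$, only the term $\ell=0$ can be singular. Its double pole has coefficient $-P(i(m+\frac12))/(2\pi)$. If the sum vanished identically, $P$ would have infinitely many zeros.
\end{proof}

\section{Analytic results}
\label{sec:results}

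\subsection{Photon-sphere invariants}

We now return to admissible solutions, for which $\beta=1$, and express $a_0$ and $a_1$ through a single function. Define
\begin{equation}
 T(s)=u\frac{\dd\tau}{\dd s}=1+T_1s+T_2s^2+\cdots,\qquad
 \theta=s\frac{\dd}{\dd s},
\end{equation}
together with
\begin{equation}
 \cD=\frac1u\frac{\dd}{\dd\tau}=\frac1T\frac{\dd}{\dd s}=\frac{r^2}{b}\frac{\dd}{\dd x},\qquad
 g=\cD\ln r=\frac{rr_x}{b}.
\end{equation}
The first Einstein equation in~\eqref{eq:einstein} becomes
\begin{equation}
 \cD(r^2\cD u)=-2r^2 .
 \label{eq:einsteinD}
\end{equation}
Since $\cD u=-2s/T$, this is equivalent to
\begin{equation}
 G\equiv2sg=T-(1+\theta)\frac1T .
 \label{eq:G}
\end{equation}

Put $\kappa=s^2-E$. On $\mathcal C$ we have $\kappa^{-1/2}=\sum_{m\ge0}\alpha_mE^ms^{-2m-1}$, where $\alpha_m=4^{-m}\binom{2m}{m}>0$. Differentiating $a_0$ in Eq.~\eqref{eq:aj} with respect to $E$ and taking residues gives
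\begin{equation}
 a_0(E)=\sum_{m\ge0}\frac{\alpha_mE^{m+1}}{2m+2}\,[s^{2m}]\frac{T}{1-s^2},
 \label{eq:a0}
\end{equation}
where $[s^n]$ extracts a Taylor coefficient. For $a_1$, one integration by parts in $p_1$ gives
\begin{equation}
 a_1(E)=\frac1{2\pi i}\oint_{\mathcal C}
 \Big[\frac{W_1}{2\kappa^{1/2}}+\frac{(\kappa')^2}{32\,\kappa^{5/2}}\Big]\dd\tau .
\end{equation}
In the first term, $r'=ugr$ implies
\begin{equation*}
 W_1\,\dd\tau=\big[\partial_s(ug)+uTg^2-T/4\big]\dd s .
\end{equation*}
In the second term, $(\kappa')^2\dd\tau=4s^2(u/T)\,\dd s$. We integrate by parts twice, using $\kappa^{-5/2}=-(3s)^{-1}\partial_s\kappa^{-3/2}$ and $\kappa^{-3/2}=-s^{-1}\partial_s\kappa^{-1/2}$. This replaces the second term by $\kappa^{-1/2}(24s^2)^{-1}(\theta^2-1)(u/T)\,\dd s$. Altogether,
\begin{equation}
 a_1(E)=\frac1{24}\sum_{m\ge0}\alpha_mE^m\,[s^{2m+2}]\,\cK[T],
 \label{eq:a1}
\end{equation}
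where
\begin{equation}
 \cK[T]=6(\theta-1)(uG)+3uTG^2+(\theta^2-1)\frac uT-3s^2T,\qquad u=1-s^2 .
 \label{eq:K}
\end{equation}
The constant term of $\cK$ is always $-1$. Thus $a_0$ determines the even part of $T$, and $a_1$ determines the even part of $\cK[T]$. The first statement is the local form of the known fact that the leading WKB action fixes only the width of a barrier~\cite{VKK}.

\subsection{Photon-sphere scaling and its first correction}

\begin{theorem}\label{th:scaling}
For every admissible black hole,
\begin{equation}
 \frac{\sabs}{\sgeo}=1+\frac2\Omega\sum_{m\ge1}(-1)^m\frac{\sin2\pi m\Omega}{\sinh\pi m}
 +\frac{S_2^{(0)}-2\langle A_1w\rangle}{\Omega^2}+O(\Omega^{-3}),
 \label{eq:scaling}
\end{equation}
where
\begin{equation}
 A_1(y)=\gamma\Big(y^2+\frac74\Big)+\frac{2\mu}{9}-\frac14,\qquad
 \gamma=\frac{5\mu-3\nu}{12}.
 \label{eq:A1}
\end{equation}
The coefficient of $\Omega^{-2}$ determines $\mu$ and $\nu$. In particular, it distinguishes normal from phantom hair whenever $\Phi_x(x_c)\ne0$.
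\end{theorem}

\begin{proof}
Equation~\eqref{eq:scaling} follows from Eqs.~\eqref{eq:split} and~\eqref{eq:fermi} with $\beta=1$. From Eqs.~\eqref{eq:G} and~\eqref{eq:K}, we find
\begin{equation*}
 G=3T_1s+(4T_2-3T_1^2)s^2+\cdots,\qquad [s^2]\cK=21T_2+12T_1^2-6 .
\end{equation*}
Equation~\eqref{eq:a0} gives $a_0=E/2+(1+T_2)E^2/8+\cdots$, and hence $\varphi_0=\eta+T_2\eta^2/2+\cdots$. Therefore
\begin{equation*}
 A_1=\frac{T_2}{2}y^2+\frac{7T_2+4T_1^2-2}{8}.
\end{equation*}
At the photon sphere, Eq.~\eqref{eq:munu} gives $g^2=\mu$ and $\cD g=\mu-\nu$. Comparison with $G=2sg$ yields $T_1^2=4\mu/9$ and $T_2=2\gamma$, which proves Eq.~\eqref{eq:A1}. By Lemma~\ref{le:poles}, the coefficient of $\Omega^{-2}$ determines $A_1$, and hence $\gamma$, $\mu$ and $\nu$.
\end{proof}

As a check, the Schwarzschild solution has $T_1^2=4/27$ and $T_2=5/18$, so that $A_1=5y^2/36+29/432$. Solving $a=i(n-\frac12)$ for $L$ reproduces the $1/\omega$ term of the Regge poles in Eq.~(A.13) of Ref.~\cite{DFR}. To leading order in $e^{-\pi}$, the first harmonic of $S_2$ is $\frac1{27}(7\pi-39)e^{-\pi}\cos2\pi\Omega$, in agreement with Eq.~(2.12) of that work.

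\subsection{Uniqueness of the black hole}

It remains to recover the odd part of $T$, which the barrier width does not see.

\begin{lemma}\label{le:odd}
Let $T$ and $\widetilde T$ be power series with constant term $1$. Suppose that they have the same even part, and that $\cK[T]$ and $\cK[\widetilde T]$ have the same even part. Then $\widetilde T(s)=T(s)$ or $\widetilde T(s)=T(-s)$.
\end{lemma}

\begin{proof}
Write $T=e+o+d$ and $\widetilde T=e+o-d$, where $e$ is even and $o,d$ are odd. We must show that $d=0$ or $o=0$. Suppose instead that their lowest terms are $o_js^j\ne0$ and $d_ns^n\ne0$, and put $m=j+n$. The integers $j$ and $n$ are odd, so $m$ is even.

Give a coefficient of $s^i$ the weight $i$. By Eq.~\eqref{eq:K}, $[s^m]\cK[T]$ is a polynomial in the coefficients of $e$, $o$ and $d$, and its monomials have weight $m$ or $m-2$. Only monomials of odd degree in $d$ survive in $[s^m](\cK[T]-\cK[\widetilde T])$. Since their weight is even, they also have odd degree in $o$. Their weight is therefore at least $j+n=m$, with equality only for $o_jd_n$.

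To find the coefficient of this monomial, we may set $u=1$ and omit the last term of Eq.~\eqref{eq:K}, since the discarded terms have weight $m-2$. We take $T=1+o_js^j+d_ns^n$ and work modulo $o_j^2$ and $d_n^2$. Then
\begin{equation*}
 \begin{aligned}
 1/T&=1-o_js^j-d_ns^n+2o_jd_ns^m,\\
 G&=(j+2)o_js^j+(n+2)d_ns^n-2(m+1)o_jd_ns^m .
 \end{aligned}
\end{equation*}
The first three terms of Eq.~\eqref{eq:K} contribute $-12(m^2-1)$, $6(j+2)(n+2)$ and $2(m^2-1)$, respectively. Thus
\begin{equation}
 [s^m]\big(\cK[T]-\cK[\widetilde T]\big)=4\,C_{jn}\,o_jd_n,\qquad
 C_{jn}=3(j+2)(n+2)-5(m^2-1).
 \label{eq:Cjn}
\end{equation}
For $m=2$, we have $C_{11}=12$. For $m\ge4$,
\begin{equation*}
 C_{jn}\le\tfrac34(m+4)^2-5(m^2-1)=17+6m-\tfrac{17}{4}m^2<0 .
\end{equation*}
Hence $C_{jn}$ never vanishes, and Eq.~\eqref{eq:Cjn} contradicts the hypothesis.
\end{proof}

\begin{theorem}\label{th:unique}
Consider two admissible black holes, which may belong to different potentials and different signs $\varepsilon$.
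\begin{itemize}
\item[\rm(i)] If their metrics differ, then either $\sgeo\ne\widetilde\sigma_{\rm geo}$, or there are an integer $n\ge1$ and a nonzero real analytic function $\Pi$ of period one such that
\begin{equation}
 \sabs-\widetilde\sigma_{\rm abs}=\frac{\sgeo}{\Omega^{n+1}}\big[\Pi(\Omega)+O(\Omega^{-1})\big].
 \label{eq:separation}
\end{equation}
\item[\rm(ii)] If $\sabs-\widetilde\sigma_{\rm abs}=O(\omega^{-K})$ as $\omega\to\infty$ for every $K$, their metrics are equal. If $\Phi$ is not constant, then also $\widetilde\varepsilon=\varepsilon$, $\widetilde\Phi=\pm\Phi+{\rm const}$, and $\widetilde V(\widetilde\Phi)=V(\Phi)$ throughout the exterior.
\item[\rm(iii)] No fixed $K$ suffices in {\rm(ii)}. For every $K$ and every BN black hole with $q\neq0$, there is a different admissible black hole with the same $M$ and $\varepsilon$ such that $\sabs-\widetilde\sigma_{\rm abs}=O(\omega^{-K})$.
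\end{itemize}
\end{theorem}

\begin{proof}
(i) Assume $b=\widetilde b$. If some $A_n$ differs from $\widetilde A_n$, take the smallest such $n$. Proposition~\ref{pr:exp} gives Eq.~\eqref{eq:separation} with $\Pi=-2\langle(A_n-\widetilde A_n)w\rangle$, which is nonzero by Lemma~\ref{le:poles}.

Otherwise all $A_n$ agree, and so do $a_0$ and $a_1$. By Eqs.~\eqref{eq:a0} and~\eqref{eq:a1}, Lemma~\ref{le:odd} applies and gives $\widetilde T(s)=T(\pm s)$. Since $\tau=\int_0^sT\,\dd s/(1-s^2)$, we obtain $\widetilde u(\tau)=u(\pm\tau)$ near $\tau=0$, and then on all of $\mathbb R$ by analyticity. Both $u$ and $\widetilde u$ decay exponentially as $\tau\to-\infty$ and behave as $\tau^{-2}$ as $\tau\to+\infty$. This excludes the minus sign, so $\widetilde u=u$.

For $\tau\ne0$, Eq.~\eqref{eq:einsteinD} reads
\begin{equation*}
 \cD\ln r=-\frac{\cD^2u+2}{2\,\cD u}.
\end{equation*}
It determines $r(\tau)$ up to a constant factor, which is fixed by $F=r^2u/b^2\to1$ at infinity. Finally, $\dd x=bF\,\dd\tau$. The metrics are therefore equal, which proves (i).

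(ii) Both alternatives in (i) contradict the hypothesis, so the metrics are equal. The last two equations in~\eqref{eq:einstein} then determine $\varepsilon\Phi_x^2$ and $V(\Phi(x))$. Analyticity gives $\widetilde\Phi_x=\pm\Phi_x$ with a single sign.

(iii) We use the standard reconstruction of a solution from $r(x)$~\cite{BS}. For a BN black hole with $q\ne0$, the function $r(x)$ continues analytically a little beyond the horizon. Moreover, $r_{xx}$ has no zeros, and $r_{xx}\simeq-\xi q^2/x^3$ at infinity. For a large integer $n$, set
\begin{equation*}
 \widetilde r=r+\frac{[c_0+c_1(x-3M)](x-3M)^n}{(M^2+x^2)^{n+1}},\qquad
 \widetilde U=\int_x^\infty\frac{2(X-3M)}{\widetilde r(X)^4}\,\dd X .
\end{equation*}
Since $\partial\widetilde U(3M)/\partial c_0<0$, the implicit function theorem provides arbitrarily small $(c_0,c_1)\ne(0,0)$ with $\widetilde b=b$. For such values, $\widetilde U$ has a simple zero near $x_h$ and is positive outside it, and $\widetilde r_{xx}$ has the sign of $r_{xx}$. Equations~\eqref{eq:einstein} then define a strictly monotone analytic $\widetilde\Phi$ and a potential $\widetilde V$ that is analytic on its range. The scalar field equation follows from the Bianchi identity, so this is an admissible solution of mass $M$. The functions $r$ and $\widetilde r$ differ, but agree to order $n-1$ at the photon sphere. For large $n$, the polynomials $A_1,\dots,A_K$ therefore agree, and Proposition~\ref{pr:exp} gives the claim.
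\end{proof}

We add three remarks. First, a nonzero analytic $\Pi$ has only finitely many zeros in a period. In (ii), it is therefore enough to compare the spectra along a sequence $\omega_i\to\infty$ for which $b\,\omega_i$ has infinitely many limit points modulo one.

Second, the reconstruction is an explicit recursion when $r_x(x_c)>0$, as for the BN metrics. In that case $T_1=\frac23\sqrt\mu>0$. For $n\ge2$, the function $S_{n+1}$ supplies $A_n$, and its two highest coefficients give $T_{2n}$ and $[s^{2n}]\cK$. The latter is linear in $T_{2n-1}$, with the nonzero coefficient
\begin{equation*}
 2C_{1,2n-1}T_1=4(2n+1)(7-5n)T_1 .
\end{equation*}
Each order of the expansion thus reveals two more derivatives of $r(x)$ at the photon sphere.

Third, the determination of the metric uses only the first equation in~\eqref{eq:einstein}. It applies equally to any matter with $T^t{}_t$ equal to the tangential pressure, such as several static scalar fields.

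\subsection{Normal and phantom BN absorption}

Let $\Delta S_2$ denote $S_2$ minus its Schwarzschild value. At equal $\Omega$, the two scaled spectra differ by $\Delta S_2/\Omega^2+O(\Omega^{-3})$, and Theorem~\ref{th:scaling} gives
\begin{equation}
 \Delta S_2=-\frac49\Big(\mu-\frac13\Big)\langle w\rangle
 -2\Big(\gamma-\frac5{36}\Big)\Big\langle\Big(y^2+\frac74\Big)w\Big\rangle .
 \label{eq:dS2}
\end{equation}
Both brackets are positive for all $\Omega$. Their averages over a period are $1$ and $11/6$.

On the phantom branch, Eq.~\eqref{eq:phantom} leads to
\begin{equation}
 \mu-\frac13=-\frac{2z(3+2z)}{15(1+z)^2},\qquad
 \gamma-\frac5{36}=-\frac{z^2(13+7z)}{90(1+z)^3}.
\end{equation}
Their $z$-derivatives are $-2(3+z)/[15(1+z)^3]$ and $-z(13+4z)/[45(1+z)^4]$. Hence, for every $\Omega$, the coefficient $\Delta S_2$ is positive and increases strictly with $q/M$ along the entire branch.

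On the normal branch, Eq.~\eqref{eq:normal} gives instead
\begin{equation}
 \mu-\frac13=\frac{z(9-17z+12z^2-3z^3)}{9(1-z)^4},\qquad
 \gamma-\frac5{36}=-\frac{5z^2(8-9z+3z^2)}{108(1-z)^4}.
\end{equation}
For small charge, both branches obey
\begin{equation}
 \Delta S_2=-\frac{4\,\xi q^2}{405M^2}\,\langle w\rangle+O(q^4/M^4).
\end{equation}
The residual is thus negative for normal hair and positive for phantom hair. These signs agree with the trends reported in Ref.~\cite{Zhang} for $2\le\Omega\le7$, although our statement is asymptotic in $\Omega$.

The normal-branch trend does not persist to the largest charges. The average of Eq.~\eqref{eq:dS2} over a period is
\begin{equation}
 \overline{\Delta S_2}=-\frac{z\,(144-712z+687z^2-213z^3)}{324\,(1-z)^4}.
\end{equation}
The cubic decreases on $[0,1/3]$. It is positive at $z=1/4$ and negative at $z=3/10$, and both values correspond to $q/M<18/17$. The mean residual therefore changes sign exactly once, at $q/M\simeq1.02$. This lies just above the largest charge sampled in Ref.~\cite{Zhang}.

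Within the BN family, the expansion through $\Omega^{-2}$ already identifies the black hole. The sign of $\nu$ selects the branch, the ratio $\nu/\mu$ gives $z$ and hence $q/M$, and $b$ gives $M$.

\subsection{Comparison with RN at matched capture scale}

For an RN black hole with $0<|Q|\le M$, Eq.~\eqref{eq:beta} gives the known value~\cite{DFR}
\begin{equation}
 \beta^2=1-\frac{2Q^2}{r_c^2}<1,\qquad r_c=\frac{3M+\sqrt{9M^2-8Q^2}}{2}.
\end{equation}
Compare it with any admissible black hole that has the same $b$. By Proposition~\ref{pr:exp},
\begin{equation}
 \frac{\sabs^{\rm RN}-\sabs}{\sgeo}
 =\frac2\Omega\sum_{m\ge1}(-1)^m
 \Big[\frac{\beta}{\sinh\pi m\beta}-\frac1{\sinh\pi m}\Big]\sin2\pi m\Omega+O(\Omega^{-2}).
\end{equation}
Every bracket is positive, since $t/\sinh t$ decreases for $t>0$. No choice of scalar potential can therefore reproduce a charged RN spectrum, even at order $1/\omega$.

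For the match $Q/M=0.7954$ used in Ref.~\cite{Zhang}, one has $\beta\simeq0.892$. The first RN harmonic is then larger than the BN one by the factor $\beta\sinh\pi/\sinh\pi\beta\simeq1.25$. That work suggested the different horizon radii as a possible cause of the mismatch. The horizon areas do control the low-frequency limit, but the leading high-frequency mismatch comes entirely from the Lyapunov exponent.

\section{Conclusion}
\label{sec:conclusion}

We have shown that the total absorption cross section of one massless scalar determines an analytic static spherical black hole with normal or phantom scalar hair. The high-frequency expansion fixes the exterior metric, the sign of the kinetic term, and the part of the potential explored by the solution.

The approximate collapse of the BN spectra found in Ref.~\cite{Zhang} holds for this whole class, with an error of order $\omega^{-2}$. That term measures $g^{rr}$ and the scalar kinetic energy at the photon sphere. For the BN family, it identifies the branch and the charge, and it predicts a sign change of the mean residual near the end of the normal branch. A charged RN black hole differs from all these solutions one order earlier.

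Our results have three limitations. Analyticity is used to pass from the photon sphere to the whole exterior, and we do not treat merely smooth potentials. The reconstruction assumes exact data, and Theorem~\ref{th:unique}(iii) shows that a fixed number of orders cannot replace them. Finally, we have not proved an ordering of the BN spectra at intermediate frequencies.

\end{document}
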